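# QED Corrections to the Speed and Damping of Light at Low Temperature beyond the $T^4$ Law

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the dispersion relation of light in black-body radiation at temperatures far below the electron mass $m$, completely through order $m^{-8}$. The result holds for any ratio of wave number $k$ to temperature $T$. It holds to all orders in $\alpha$ when written in terms of three zero-temperature constants of light-by-light scattering. The expected $\alpha^3T^8/m^8$ correction to the speed vanishes, and the $T^8$ term begins as $-152\pi^4\alpha^4T^8/(164025\,m^8)$. The damping rate is found in closed form, and it fixes the nonanalytic part of the speed. The three-loop speed is also obtained through order $m^{-10}$. Earlier results, including a proposed $T^2$ correction, are compared with ours.

## 1. Introduction

Light crossing a heat bath scatters on the thermal photons through virtual electron-positron pairs. At $T\ll m$ real pairs are suppressed by $e^{-m/T}$, and this scattering is the only source of power corrections to the speed of light. The leading one is Tarrach's two-loop result [1],

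$$v=1-\frac{44\pi^2\alpha^2}{2025}\frac{T^4}{m^4},\tag{1}$$

which has been confirmed by several methods [2–6]. Its frequency dependence at order $\alpha^2$ is known [3,7], as is the corresponding $T^4$ correction in an external field [5,8]. Razmi and Zamani [9] proposed instead a thermal photon mass and the speed $v=1-\alpha^2T^2/96m^2$; we return to this in the **Discussion**.

These calculations are all linear in the photon distribution, and much less is known beyond that order. Gies estimated the term with two thermal photons to be of order $\alpha^3T^8/m^8$ [10]. An intense radiation gas was treated at the level of the one-loop Euler-Heisenberg Lagrangian in [11]. Thoma noted that damping first arises from the sunset diagram [6], and the scattering rate is known for $k\gg T$ [12]. We know of no evaluation of the full self-energy at this order. Here we carry it out; the results are Eqs. (25)–(31). The organization by forward scattering on one and on two thermal particles follows earlier work on photons [13] and on the pion gas [14].

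We use the real time formalism, with the photon propagator

$$D^{\mu\nu}(P)=-g^{\mu\nu}\left[\frac{i}{P^2+i0}+2\pi\delta(P^2)\,n(|P^0|)\right],\qquad n(p)=\frac1{e^{p/T}-1}.\tag{2}$$

Each thermal line gives an average over both signs of the energy,

$$\langle f\rangle=\int\frac{d^4P}{(2\pi)^3}\,\delta(P^2)\,n(|P^0|)\,f(P).\tag{3}$$

A double bracket denotes this average over two momenta $P$ and $Q$. For an external null momentum $K=(k,\mathbf k)$ we write

$$x=2K\cdot P,\qquad y=2K\cdot Q,\qquad z=2P\cdot Q .$$

With the energy density $U=\pi^2T^4/15$ one has $\langle P^0P^0\rangle=U/2$ and $\langle P^iP^j\rangle=\delta^{ij}U/6$. Hence

$$\langle x^2\rangle=\frac83Uk^2,\qquad\langle\!\langle xyz\rangle\!\rangle=\frac{16}9U^2k^2.\tag{4}$$

We expand in $1/m$ at fixed $k$ and $T$, and remainders in $1/m$ are understood up to logarithms. We abbreviate $w=k/T$, $\zeta_n=\zeta(n)$ and $\zeta_n'=\zeta'(n)$.

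## 2. Radiative corrections to the vacuum polarization tensor

The transverse modes satisfy $\omega^2=k^2+\Pi_T(\omega,k)$, where $\Pi_T$ is the transverse part of the retarded polarization tensor. By parity it is the same for both helicities.

### 2.1. Photon interactions at low energy

Integrating out the electron leaves a local Lagrangian that is even in the field strength. Terms proportional to the free field equations, including derivative corrections to the Maxwell term, can be removed by a field redefinition, which does not move the pole. Put $\mathbf Z=\mathbf B+i\mathbf E$, $Z^2=\mathbf Z\cdot\mathbf Z$, and $Z^{2n}=(Z^2)^n$. Through order $m^{-8}$,

$$\mathcal L=\tfrac12(\mathbf E^2-\mathbf B^2)+\mathcal L_4+\mathcal L_{\rm der}+\mathcal L_6,\tag{5}$$

$$\mathcal L_4=\frac{g_+}4Z^2\bar Z^2+\frac{g_-}8(Z^4+\bar Z^4)=\frac{g_++g_-}4(\mathbf B^2-\mathbf E^2)^2+(g_+-g_-)(\mathbf E\cdot\mathbf B)^2,$$

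$$\mathcal L_6=h_1(Z^4\bar Z^2+Z^2\bar Z^4)+h_2(Z^6+\bar Z^6).$$

Here $g_\pm\propto m^{-4}$ and $h_{1,2}\propto m^{-8}$. The term $\mathcal L_{\rm der}$ contains four field strengths and two or four derivatives.

With all photons incoming, the amplitudes of $\mathcal L_4$ are, up to phases,

$$M_{--++}=g_+s^2,\qquad M_{++++}=g_-(s^2+t^2+u^2),\qquad M_{-+++}=0.\tag{6}$$

Their squares, summed over all helicities, give $2C(s^4+t^4+u^4)$, where

$$C=g_+^2+2g_-^2 .$$

Let $\bar M(s)$ be the forward amplitude averaged over helicities. The optical theorem gives ${\rm Im}\,\bar M=7Cs^4/320\pi$, and crossing makes $\bar M$ even in $s$. Therefore

$$\bar M(s)=g_+s^2+s^4\left\{g_4-\frac{7C}{320\pi^2}\left[\ln\frac{-s}{m^2}+\ln\frac s{m^2}\right]\right\}+O(m^{-10}).\tag{7}$$

This defines $g_4$ to all orders in $\alpha$.

The constants $g_\pm$ are known from the one- and two-loop Euler-Heisenberg Lagrangians [15]. The constant $g_4$ follows by setting $t=0$ in the expansions of $M_{--++}$ in Eqs. (2.22) and (2.23) of [16]. Up to relative order $\alpha^2$,

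$$g_+=\frac{11\alpha^2}{45m^4}\left(1+\frac{1955\,\alpha}{396\,\pi}\right),\quad g_-=-\frac{\alpha^2}{15m^4}\left(1+\frac{25\,\alpha}{4\pi}\right),\quad g_4=\frac{13\alpha^2}{2700m^8}\left(1+\frac{237431\,\alpha}{29400\,\pi}\right).\tag{8}$$

We also define

$$\delta_\pm=\frac43g_\pm U=\frac{4\pi^2}{45}g_\pm T^4.\tag{9}$$

Five kinds of diagram contribute through order $m^{-8}$:

- (a) the tadpole of $\mathcal L_4$;
- (b) the same tadpole with a second one inserted in its loop;
- (c) the double tadpole of $\mathcal L_6$;
- (d) the tadpoles of $\mathcal L_{\rm der}$;
- (e) the sunset with two $\mathcal L_4$ vertices.

Since $\omega-k=O(m^{-4})$, all but (a) may be evaluated at $\omega=k$. We use dimensional regularization, in which the vacuum parts of the tadpoles vanish.

### 2.2. Tadpole diagrams

Contract one pair of fields in $\mathcal L_4$ in an isotropic, parity-even state. The result is $\frac12(a_E\mathbf E^2+a_B\mathbf B^2)$, with

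$$a_E=(g_++g_-)\langle\mathbf E^2-\mathbf B^2\rangle+\tfrac23\left[(g_++g_-)\langle\mathbf E^2\rangle+(g_+-g_-)\langle\mathbf B^2\rangle\right],\tag{10}$$

and $a_B$ obtained by exchanging $\mathbf E$ and $\mathbf B$. Brackets around fields denote thermal expectation values. This describes a medium with $\varepsilon=1+a_E$ and $1/\mu=1-a_B$, and

$$a_E+a_B=\tfrac43g_+\langle\mathbf E^2+\mathbf B^2\rangle.\tag{11}$$

Diagram (a) uses the free values $\langle\mathbf E^2\rangle=\langle\mathbf B^2\rangle=U$. It gives $a_E=a_B=\delta_+$, which is Eq. (1).

Diagram (b) is included by taking the expectation values in this medium, where $\varepsilon\langle\mathbf E^2\rangle=\langle\mathbf B^2\rangle/\mu=U(\varepsilon\mu)^{3/2}$. Then $\langle\mathbf E^2+\mathbf B^2\rangle=2U(1+3\delta_+)$ and $a_E+a_B=2\delta_++6\delta_+^2$. Together the two diagrams give

$$\frac{\omega^2}{k^2}=\frac{1-a_B}{1+a_E}=1-2\delta_+-4\delta_+^2+O(m^{-12}).\tag{12}$$

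For diagram (c), note that in the free gas $\langle Z_iZ_j\rangle=0$, while $\langle Z_i\bar Z_j\rangle=\frac23U\delta_{ij}$. Each contraction thus removes one $\mathbf Z$ and one $\bar{\mathbf Z}$. Two contractions in $\mathcal L_6$ leave a multiple of

$$Z^2+\bar Z^2=2(\mathbf B^2-\mathbf E^2).$$

This only rescales the Maxwell term. **The six-photon vertex therefore does not change the speed at order $m^{-8}$**, whatever the values of $h_1$ and $h_2$. This reflects the helicity selection rule of [17], by which the low-energy amplitude with three photons of each helicity vanishes.

### 2.3. The sunset diagram

The retarded sunset is the difference between a product of three time-ordered propagators and a product of three Wightman functions. Each propagator is its vacuum value plus the same thermal term $G$, so the $G^3$ terms cancel. What remains is

- the vacuum diagram, which vanishes at $K^2=0$;
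- $3G$ times the retarded vacuum bubble;
- $3G^2$ times the retarded propagator.

The vertices act on these products as derivatives.

**One thermal photon.** The term linear in $G$, together with (d), is the thermal average of the forward amplitude with its leading term removed:

$$\Pi_T^{(1)}=-\left\langle\bar M(x)-g_+x^2\right\rangle.\tag{13}$$

The retarded prescription gives the two logarithms in (7) the value $2\ln(|x|/m^2)-i\pi$ for both signs of $P^0$.

Write $|x|=4kp\sigma$, with $\sigma$ uniformly distributed on $[0,1]$. Then $\langle x^4\rangle=\frac{1024\pi^4}{315}k^4T^6$. With the weight $p^5n(p)\,\sigma^4$, the mean of $\ln(p\sigma/T)$ is $\frac{25}{12}-\gamma_E+\zeta_6'/\zeta_6$, where $\gamma_E$ is Euler's constant. Hence

$$\Pi_T^{(1)}=k^4T^6\left[-\frac{1024\pi^4}{315}g_4+CF_1\right],\qquad F_1=\frac{16\pi^2}{225}\left[2\ln\frac{4kT}{m^2}+\frac{25}6-2\gamma_E+2\frac{\zeta_6'}{\zeta_6}-i\pi\right].\tag{14}$$

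**Two thermal photons.** Now $K$, $P$ and $Q$ are null, and the third line carries $R=K+P+Q$, with $R^2=x+y+z$. The vertex defines a conserved current $J^\mu$ on that line. Let $N=-\sum J\cdot\bar J$, summed over the helicities of the three null legs, where $\bar J$ has the momenta and helicities reversed.

The exchange amplitude is $-N/R^2$. The symmetry factor is $3/6$, and the average over the external helicity gives $1/2$. Thus

$$\Pi_T^{(2)}=\frac14\left\langle\!\!\left\langle\frac N{R^2}\right\rangle\!\!\right\rangle,\qquad R^0\to R^0+i0.\tag{15}$$

We need $N$ away from $R^2=0$. Label the null legs $1,2,3$, and let $s_{ij}$ be twice the product of their momenta. In spinor notation their field strengths are $\lambda_i\lambda_i$ or $\tilde\lambda_i\tilde\lambda_i$. There are two cases, and (6) fixes the normalization of each at $R^2=0$.

*Legs 1 and 2 have one helicity and leg 3 the other.* Only $Z^2\bar Z^2$ contributes, and $J\propto g_+\langle12\rangle^2(R\tilde\lambda_3)\tilde\lambda_3$. The contribution to $N$ is

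$$g_+^2\,s_{12}^2\,\langle3|R|3]^2=g_+^2\,s_{12}^2(s_{13}+s_{23})^2 .$$

*All three helicities agree.* Then $J\propto g_-\sum_{\rm cyc}\langle23\rangle^2\lambda_1(\lambda_1R)$. The three diagonal terms of $J\cdot\bar J$ have the same form as above, with $g_-$ in place of $g_+$. The six off-diagonal terms are permutations of

$$g_-^2\,\langle23\rangle^2[13]^2\langle1|R|2]^2=g_-^2\,s_{13}^2s_{23}^2 .$$

Put $\Sigma=x^2y^2+y^2z^2+z^2x^2$, so that $\sum_{\rm cyc}x^2(y+z)^2=2\Sigma+2xyzR^2$. Adding the parity conjugates of both cases gives

$$N=4C\,\Sigma+4(g_+^2+g_-^2)\,xyz\,R^2.\tag{16}$$

Next use the identity

$$\Sigma=(x^2+xy+y^2)^2+(x^2+y^2)(z-x-y)R^2 .$$

Every monomial of $(x^2+y^2)(z-x-y)$ is odd in $P$ or in $Q$, so it averages to zero. With (4) and (9) we obtain

$$\Pi_T^{(2)}=(\delta_+^2+\delta_-^2)k^2+Ck^4T^6F_2(w),\qquad k^4T^6F_2=\left\langle\!\!\left\langle\frac{(x^2+xy+y^2)^2}{R^2}\right\rangle\!\!\right\rangle.\tag{17}$$

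The remaining integral is evaluated in the **Appendix**:

$$F_2(w)=-\frac{192}{\pi^4}\int_0^\infty\frac{\nu A(\nu)\,d\nu}{\nu^2-w^2-i0},\qquad{\rm Im}\,F_2=-\frac{96}{\pi^3}A(w),\tag{18}$$

$$\begin{aligned}A(w)={}&-\frac7{10}L_6+\frac4w(\zeta_4L_3+\zeta_2L_5-3L_7)+\frac{12}{w^2}(2\zeta_4L_4+4\zeta_2L_6-9L_8)\\&+\frac{24}{w^3}(4\zeta_4L_5+16\zeta_2L_7-31L_9)+\frac{288}{w^4}(\zeta_4L_6+6\zeta_2L_8-11L_{10})\\&+\frac{576}{w^5}(\zeta_4L_7+6\zeta_2L_9-11L_{11}).\end{aligned}\tag{19}$$

Here $L_n={\rm Li}_n(e^{-w})$ for even $n$, and $L_n={\rm Li}_n(e^{-w})-\zeta_n$ for odd $n$.

### 2.4. Three-loop polarization tensor at order $m^{-10}$

At order $\alpha^3$ we can go one step further. The term with one thermal photon is $-\langle\bar M\rangle$. At this order $\bar M$ has no two-photon cut and is a power series in $s^2/m^4$, so it has no $m^{-10}$ term.

The term with two thermal photons is the double average of the forward six-photon amplitude of one electron loop, summed over helicities. Its $m^{-10}$ part is a quartic polynomial in $x,y,z$ with three properties:

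- it is symmetric in $K,P,Q$, by Bose symmetry;
- it is even in each momentum, by crossing;
- it has degree at least two in each momentum, because every leg enters through its field strength.

The only such polynomial is $\Sigma$, so a single coefficient is needed.

The monomial $x^2y^2$ has no derivatives on the bath fields. It is therefore fixed by the term of order $K^4F^4$ of the polarization tensor in a constant field $F^{\mu\nu}$. At $K^2=0$ the only invariant of that order is $\chi^4$, where

$$\chi^2=\frac{4\pi\alpha\,k^2}{m^6}\,\big|\mathbf E_\perp+\hat{\mathbf k}\times\mathbf B\big|^2 .$$

We may thus read off the coefficient in a crossed field. The two on-shell eigenvalues there are [18]

$$\Pi_{1,2}=\frac{\alpha m^2}{3\pi}\int_{-1}^1d\sigma\,\left(\eta+\frac12\mp\frac32\right)\frac{f'(\varrho)}{\varrho},\qquad\eta=\frac4{1-\sigma^2},\quad\varrho=\left(\frac\eta\chi\right)^{2/3},\tag{20}$$

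with $f(\varrho)=i\int_0^\infty dt\,e^{-i(\varrho t+t^3/3)}=\varrho^{-1}+2\varrho^{-4}+\dots$. Since $f'/\varrho=-\chi^2/\eta^2-8\chi^4/\eta^4-\dots$, their mean is

$$\frac{\Pi_1+\Pi_2}2=-\frac{\alpha m^2}\pi\left(\frac{11}{90}\chi^2+\frac8{189}\chi^4+\dots\right).\tag{21}$$

In the bath, the two components of $\mathbf E_\perp+\hat{\mathbf k}\times\mathbf B$ are independent Gaussian variables of equal variance. Hence $\langle\chi^2\rangle=2\pi\alpha\langle x^2\rangle/m^6$ and $\langle\chi^4\rangle=2\langle\chi^2\rangle^2$. The first term of (21) reproduces (1). The second fixes the coefficient of $x^2y^2$, and so

$$\Pi_T^{(3)}=-\frac{64\pi\alpha^3}{189\,m^{10}}\langle\!\langle\Sigma\rangle\!\rangle.\tag{22}$$

Using (4) and $\langle p^4\rangle/\langle p^2\rangle=40\pi^2T^2/21$, we have

$$\langle\!\langle x^2y^2\rangle\!\rangle=\frac{64}9U^2k^4,\qquad\langle\!\langle x^2z^2\rangle\!\rangle=\langle\!\langle y^2z^2\rangle\!\rangle=\frac{64}9U^2k^2\,\frac{40\pi^2T^2}{21}.\tag{23}$$

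Therefore

$$\Pi_T^{(3)}=-\frac{4096\pi^5}{382725}\,\frac{\alpha^3T^8k^2}{m^{10}}\left(k^2+\frac{80\pi^2}{21}T^2\right).\tag{24}$$

## 3. Radiative corrections to the speed of light

Adding (12), (14) and (17) and taking the square root gives our main result:

$$\boxed{\;\frac\omega k=1-\delta_+-2\delta_+^2+\frac12\delta_-^2+k^2T^6\left[-\frac{512\pi^4}{315}g_4+\frac C2\,(F_1+F_2)\right]+O(m^{-10})\;}\tag{25}$$

The functions $F_1$ and $F_2$ are given by (14), (18) and (19). No expansion in $\alpha$ or in $k/T$ has been made. The phase velocity is $v={\rm Re}\,\omega/k$.

For $k\gg T$, $F_2=O(T/k)$ and the logarithm in $F_1$ dominates. For $k\ll T$ the terms $\ln k$ in $F_1$ and $F_2$ cancel, and the Appendix gives

$${\rm Re}(F_1+F_2)=\frac{64\pi^2}{225}\left[\ln\frac{2T}m+\frac{209}{168}-\gamma_E+\frac{\zeta_2'}{\zeta_2}+\frac{\zeta_4'}{\zeta_4}-\frac{\zeta_6'}{\zeta_6}\right]+\frac{16\pi^2}{75}\frac kT+O(w^2\ln w).\tag{26}$$

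The speed of soft light is thus

$$v(k\to0)=1-\delta_+-2\delta_+^2+\tfrac12\delta_-^2+O(T^{10}/m^{10}).\tag{27}$$

There is no $T^2$ term, no $T^6$ term and no $T^8\ln T$ term, at any order in $\alpha$. The $T^8$ term is fixed by the two four-photon constants alone. Inserting (8) gives it through five loops of QED:

$$v\big|_{T^8}=-\frac{152\pi^4}{164025}\,\frac{\alpha^4T^8}{m^8}\left[1+\frac{16799\,\alpha}{1710\,\pi}+O(\alpha^2)\right].\tag{28}$$

If instead we truncate at order $\alpha^3$ and include (24), we obtain the three-loop speed, with errors of order $\alpha^4$ or $m^{-12}$:

$$\begin{aligned}v=1&-\frac{44\pi^2}{2025}\frac{\alpha^2T^4}{m^4}\left(1+\frac{1955\,\alpha}{396\,\pi}\right)-\frac{1664\pi^4}{212625}\frac{\alpha^2k^2T^6}{m^8}\left(1+\frac{237431\,\alpha}{29400\,\pi}\right)\\&-\frac{2048\pi^5}{382725}\frac{\alpha^3T^8}{m^{10}}\left(k^2+\frac{80\pi^2}{21}T^2\right).\end{aligned}\tag{29}$$

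Every term in (28) and (29) lowers the speed.

The imaginary part of (25) gives the attenuation rate of the intensity, $\Gamma=-2\,{\rm Im}\,\omega$, in closed form for every $k/T$:

$$\Gamma=\frac{96}{\pi^3}\,C\,k^3T^6\left[\frac7{10}\zeta_6+A\!\left(\frac kT\right)\right],\qquad C=\frac{139\,\alpha^4}{2025\,m^8}\,[1+O(\alpha)].\tag{30}$$

Its limits are

$$\Gamma\simeq\begin{cases}\dfrac{16\pi^3}{225}\,C\,k^3T^6,&k\gg T,\\[3mm]\dfrac{32\pi}{75}\,C\,k^4T^5\left[\ln\dfrac Tk+\dfrac65+\dfrac{\zeta_2\zeta_3}{\zeta_4}-\dfrac{7\zeta_5}{4\zeta_4}\right],&k\ll T.\end{cases}\tag{31}$$

## 4. Discussion

**Known limits and checks.** The order $\alpha^2$ part of (29) is Eq. (1) together with the first dispersive term implied by [7]. The $\alpha^3$ corrections to these two terms follow directly from the amplitudes of [15,16]. The new content is the dependence on two thermal photons: Eqs. (16)–(19), (24), and their consequences in Section 3.

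The hard limit in (31) is $\Gamma\simeq0.1513\,\alpha^4k^3T^6/m^8$, the known scattering rate [12]. Two further checks test (19) at small $k$. Its poles $w^{-4}$ and $w^{-2}$ cancel through identities among even zeta values. Also, $A(0)=-\frac7{10}\zeta_6$ cancels exactly the imaginary part of $F_1$, which was calculated separately. Neither cancellation was imposed.

**The $\alpha^3T^8$ term.** The estimate in [10] correctly gives the size of the three-loop diagram. That diagram, however, shifts $\varepsilon$ and $1/\mu$ equally and drops out of the speed. The first three-loop effect of two thermal photons is the last term of (29).

**The proposed $T^2$ term.** Reference [9] finds $g^{\mu\nu}\Pi_{\mu\nu}=\alpha^2T^2/3$ and infers a shift $-\alpha^2T^2/96m^2$ in the speed. At order $\alpha^2$, however, $\Pi_T=-\langle\bar M\rangle$ on the light cone, and gauge invariance forces $\bar M(s)=O(s^2)$. Neither a mass nor a $T^2$ shift can arise, in agreement with [1–6]. Equation (25) shows that this persists at higher orders in $\alpha$.

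It is objected in [9] that the Euler-Heisenberg wave equation is nonlinear and so defines no speed. The speed used here is defined by the pole of the retarded propagator, that is, by linear response, and the nonlinearity enters through the loops. The superluminal value which [9] associates with charge renormalization does not occur either, because a factor common to $\mathbf E^2$ and $\mathbf B^2$ leaves $\varepsilon\mu$ unchanged.

**Range of the results.** Our expansion is perturbative. It omits real pairs and does not cover $kT\gtrsim m^2$. The limit $k\to0$ is taken order by order in $1/m$.

We have not calculated the $\alpha^4$ parts of $g_+$ and $g_4$, which are zero-temperature quantities. They are needed for the complete four-loop coefficients of $T^4$ and $k^2T^6$. They do not affect (28), (29), or the leading order of (30).

# Appendix

We set $T=1$ and derive (18), (19), (26) and (31).

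**Reduction to the light cone.** In position space, with $r=|\mathbf X|$, the retarded propagator $1/R^2$ is $-\delta(X^0-r)/4\pi r$. The thermal part of the propagator is the image sum

$$G(X)=\langle e^{iP\cdot X}\rangle=\frac1{4\pi^2}\sum_{l\ne0}\frac1{r^2-(X^0-il)^2}.\tag{A.1}$$

Let $\hat K=K/k$, $\xi=\hat K\cdot X$ and $\rho=2r$. On the cone $X^0=r$ we have $0\le\xi\le\rho$ and $d^3X/4\pi r=d\rho\,d\xi/4$.

Each denominator in (A.1) is linear along the null direction $\hat K$. On the cone, therefore,

$$G_a\equiv(\hat K\cdot\partial)^aG=\frac{2^aa!}{4\pi^2}f_a,\qquad f_a=\sum_{l\ne0}\frac{(\xi-il)^a}{(il)^{a+1}(\rho-il)^{a+1}}.\tag{A.2}$$

The numerator in (17) becomes $16k^4(2G_0G_4+4G_1G_3+3G_2^2)$. This gives

$$F_2(w)=-\frac{48}{\pi^4}\int_0^\infty d\xi\,e^{iw\xi}\,\Phi(\xi),\qquad\Phi(\xi)=\int_\xi^\infty d\rho\,(4f_0f_4+2f_1f_3+f_2^2).\tag{A.3}$$

We have $|\xi-il|\le|\rho-il|$ and $f_0=(\pi\coth\pi\rho-1/\rho)/\rho$. So every $f_a$ is $O(1/(1+\rho))$, and the real function $\Phi$ is square integrable. It follows that the retarded regulator can be removed and that $F_2$ obeys an unsubtracted Kramers-Kronig relation. This is (18), once ${\rm Im}\,F_2$ is known.

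The function $\Phi$ is a double sum over images $l$ and $j$. By the Cauchy-Schwarz inequality, the $L^2$ norm of each term is $O(|lj|^{-5/4})$. We may therefore transform term by term.

**The function $\Phi$.** Put $y_1=il$, $y_2=ij$, $u_i=\xi-y_i$ and $\Delta=y_1-y_2$. For $a+b=4$ and $l\ne j$, partial fractions give

$$\int_\xi^\infty\frac{u_1^au_2^b\,d\rho}{(\rho-y_1)^{a+1}(\rho-y_2)^{b+1}}=(-1)^a\binom4a\frac{u_1^au_2^b}{\Delta^5}\ln\frac{u_2}{u_1}+(\text{cubic polynomial in }\xi).\tag{A.4}$$

After symmetrization, the weights of $a=0,\dots,4$ in (A.3) are $2,1,1,1,2$. With $B_i=u_i/y_i$, the total coefficient of $\ln(u_2/u_1)$ is

$$\frac{B_1^4+B_2^4+(B_1-B_2)^4}{y_1y_2\Delta^5}=\frac{u_1^4}{y_1^5y_2\Delta^5}+\frac{u_2^4}{y_1y_2^5\Delta^5}+\frac{\xi^4}{y_1^5y_2^5\Delta}.\tag{A.5}$$

The diagonal term $l=j$ is $-7/[5l^6(\xi-il)]$. The singular part of $\Phi$ at $\xi=il$ is therefore

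$$-2i\,p_l(\tau)\ln(\xi-il)-\frac7{5l^6(\xi-il)},\qquad\xi=i(l+\tau),\tag{A.6}$$

where, with $d=l-j$,

$$p_l(\tau)=\sum_{j\ne0,l}\left[\frac{\tau^4}{l^5jd^5}+\frac{(\tau+d)^4}{lj^5d^5}+\frac{(\tau+l)^4}{l^5j^5d}\right].\tag{A.7}$$

The sums $S_n=\sum_{j\ne0,l}j^{-5}d^{-n}$ follow from partial fractions in $j$:

$$S_n=\sum_{q=2,4}\frac{2\zeta_q}{l^{\,n+5-q}}\left[\binom{n+4-q}{n-1}+\binom{n+4-q}4\right]-\binom{n+5}5\frac1{l^{\,n+5}},\qquad1\le n\le5.\tag{A.8}$$

Write $p_l=\sum_{q=0}^4p_{l,q}\tau^q$. From (A.7),

$$p_{l,q}=\binom4q\left(\frac{S_{q+1}}l+\frac{S_1}{l^{q+1}}\right)+\delta_{q4}\frac{S_1}{l^5}.$$

Inserting (A.8), we find

$$q!\,p_{l,q}=\frac{a_{q+1}\zeta_4}{l^{q+3}}+\frac{b_{q+1}\zeta_2}{l^{q+5}}-\frac{c_{q+1}}{l^{q+7}},\tag{A.9}$$

with the coefficients below. The column $i=0$ will account for the diagonal terms.

| $i$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
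| $a_i$ | 0 | 4 | 24 | 96 | 288 | 576 |
| $b_i$ | 0 | 4 | 48 | 384 | 1728 | 3456 |
| $c_i$ | 7/10 | 12 | 108 | 744 | 3168 | 6336 |

**The imaginary part.** The integrand of $\Phi$ is a quartic polynomial in $\xi$, and it is even under $(\xi,\rho)\to(-\xi,-\rho)$. Writing $\int_\xi^\infty=\int_0^\infty-\int_0^\xi$ shows that $\Phi$ is a quartic polynomial plus an odd function. Hence $\Phi^{(5)}$ is even, and five integrations by parts give

$$\int_0^\infty\!\sin(w\xi)\,\Phi\,d\xi=\frac{\Phi(0)}w-\frac{\Phi''(0)}{w^3}+\frac{\Phi^{(4)}(0)}{w^5}+\frac1{2w^5}\int_{-\infty}^\infty e^{iw\xi}\,\Phi^{(5)}d\xi.\tag{A.10}$$

By (A.4), each term of $\Phi^{(5)}$ is rational, with poles only at the image points. Close the contour in the upper half plane and use (A.6). The last term of (A.10) becomes

$$2\pi\sum_{l\ge1}e^{-lw}\left[\sum_{q=0}^4\frac{q!\,p_{l,q}}{w^{q+1}}-\frac7{10\,l^6}\right]=2\pi\sum_{i=0}^5\frac{a_i\zeta_4{\rm Li}_{i+2}+b_i\zeta_2{\rm Li}_{i+4}-c_i{\rm Li}_{i+6}}{w^i},\tag{A.11}$$

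where the polylogarithms have argument $e^{-w}$.

The left side of (A.10) is square integrable at $w=0$. The three boundary terms must therefore remove the poles $w^{-5}$, $w^{-3}$ and $w^{-1}$ of (A.11). To find these poles we use

$${\rm Li}_n(e^{-w})=\frac{(-w)^{n-1}}{(n-1)!}(H_{n-1}-\ln w)+\sum_{q\ge0,\;q\ne n-1}\zeta(n-q)\frac{(-w)^q}{q!},\tag{A.12}$$

where $H_n$ is the harmonic number. For odd $i$, the coefficient of $w^{-i}$ in the whole sum (A.11) is just the $i$-th numerator evaluated at $w=0$. The boundary terms thus replace ${\rm Li}_n$ by ${\rm Li}_n-\zeta_n$ for odd $n$. The integral (A.10) equals $2\pi A(w)$, which establishes (18) and (19).

The coefficients of $w^{-4}$ and $w^{-2}$ in $A$ are

$$-288(\zeta_4\zeta_6+6\zeta_2\zeta_8-11\zeta_{10}),\qquad-12(2\zeta_4^2+4\zeta_2\zeta_6-9\zeta_8).$$

Both vanish, as they must. Using $\zeta_2\zeta_4=\frac74\zeta_6$, the next two orders are

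$$A(w)=-\frac7{10}\zeta_6+w\left[\frac25\zeta_4\left(\frac65-\ln w\right)+\frac25\zeta_2\zeta_3-\frac7{10}\zeta_5\right]+O(w^2).\tag{A.13}$$

Together with $A=O(1/w)$ at large $w$, this gives (31).

**The real part at small $w$.** For $0<\sigma<1$ the Mellin transform of $A$ is the analytic continuation of that of (A.11), divided by $2\pi$:

$$\int_0^\infty\nu^{\sigma-1}A(\nu)\,d\nu=\sum_{i=0}^5\Gamma(\sigma-i)\left[a_i\zeta_4\zeta(\sigma+2)+b_i\zeta_2\zeta(\sigma+4)-c_i\zeta(\sigma+6)\right].\tag{A.14}$$

Near $\sigma=0$ we have $\Gamma(\sigma-i)=\frac{(-1)^i}{i!}\left(\frac1\sigma+H_i-\gamma_E\right)+O(\sigma)$. Summing the rows $a,b,c$ of the table with the weights $(-1)^i/i!$ gives $-\frac45,-\frac45,-\frac{21}{10}$. With the weights $(-1)^iH_i/i!$ the sums are $-\frac{97}{75},-\frac{82}{75},-\frac{292}{75}$. So (A.14) equals $A(0)/\sigma+M_0+O(\sigma)$, where

$$M_0=\zeta_6\left[-\frac75\left(\frac{\zeta_2'}{\zeta_2}+\frac{\zeta_4'}{\zeta_4}\right)+\frac{21}{10}\frac{\zeta_6'}{\zeta_6}+\frac7{10}\gamma_E-\frac{17}{60}\right].\tag{A.15}$$

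As $w\to0$, the integral in (18) tends to $-A(0)\ln(-iw)+M_0$. The term $w\ln w$ in (A.13) is the imaginary part of a term proportional to $iw\ln(-iw)$ in $F_2$, and so it also fixes the linear term of the real part. We obtain

$${\rm Re}\,F_2=-\frac{16\pi^2}{225}\left[2\ln w+\frac{20M_0}{7\zeta_6}\right]+\frac{16\pi^2}{75}w+O(w^2\ln w).\tag{A.16}$$

Adding $F_1$ from (14) gives (26).
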